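\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={16cm,23cm},centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\jx}{\langle\mathbf{x}\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

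\title{Optimal Localization and Phase Selection\\ for Striped Patterns with Inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stripes in the planar Ginzburg-Landau equation with a small inhomogeneity. Jaramillo and Scheel constructed a family of deformed stripes with logarithmic phase corrections, assuming two derivatives and algebraic decay of the inhomogeneity. We show that the family exists for every measure with a finite logarithmic moment, and that it contains all nearby equilibria with the same wave vector. No weaker weight suffices. We then answer the question of Jaramillo and Scheel on phase selection in time. For algebraically localized inhomogeneities, a stripe of any initial phase converges locally uniformly to an equilibrium without logarithmic correction. Generically, all initial phases but one lead to the same equilibrium, and the rate is $1/\log t$. The proof reduces the system to a scalar renewal equation that obeys a comparison principle.
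\end{abstract}

\section{Introduction}

\subsection{Pattern-forming systems}

Stripes form spontaneously in convection layers, chemical reactions, and many other extended media. Near onset, and when the medium has a preferred direction, their slow modulations are described by the Ginzburg-Landau equation \cite{CH},
\[
A_t=\Delta A+A-A|A|^2,\qquad \bx=(x,y)\in\R^2 .
\]
Perfect stripes correspond to the equilibria
\[
A=\tau\rme^{\rmi(kx+\varphi)},\qquad \tau=\sqrt{1-k^2},\qquad |k|<1 .
\]
The phase $\varphi$ gives the position of the stripes, and the equation prefers no value of it. Below the Eckhaus boundary, $|k|<1/\sqrt3$, disturbances of the phase spread diffusively. This mechanism underlies the results on nonlinear stability and mixing of stripes in \cite{CEE,GM,Ue}.

\subsection{Inhomogeneities}

An impurity breaks the symmetry between the phases. We study
\begin{equation}\label{dyn}
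A_t=\Delta A+A-A|A|^2+\eps g(\bx)
\end{equation}
and its equilibria,
\begin{equation}\label{stat}
0=\Delta A+A-A|A|^2+\eps g(\bx).
\end{equation}
Write $\jx=(1+|\bx|^2)^{1/2}$, and let $L^p_\beta$ and $W^{n,p}_\beta$ be the Lebesgue and Sobolev spaces with weight $\jx^\beta$. For $|k|<1/\sqrt3$, small $\eps$, and $g\in W^{2,2}_\beta$ with $\beta>2$, Jaramillo and Scheel \cite{JS} proved that a stripe of any phase continues to a solution of \eqref{stat} with a logarithmic phase correction at infinity. Their proof uses Fredholm properties of the Laplacian in Kondratiev spaces \cite{Mc}. The logarithm is absent for particular phases, which they call selected. They observed numerically that solutions of \eqref{dyn} converge diffusively to a selected phase, and asked for a proof \cite[Remark 1.1]{JS}.

Subsequent work treated the Swift-Hohenberg equation, first in one dimension \cite{JSW}. In dimensions $n=2,3$, Scheel and Wu \cite{SW} constructed the equilibria without logarithmic growth and found their dipole asymptotics. They assume $g\in W^{2,2}_\beta$ with $\beta>1+n/2$, and a simple zero of a Melnikov function. They expect the adjustment of the phase in time to be only locally uniform, and to produce a diffusive wave in the far field \cite[Section 5]{SW}. All these theorems concern equilibria, and we know of no earlier result on the convergence.

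The difficulties are visible in the caricature
\[
\Phi_t=\Delta\Phi-\eps g(\bx)\sin\Phi,\qquad g\ge0 .
\]
Its equilibria are logarithmic potentials, which suggests that a logarithmic moment of $g$ is the natural hypothesis. In time, the impurity changes the phase by about $\eps\log t$. The selection is therefore not a small perturbation, and it takes place on times $\rme^{\mathrm{const}/\eps}$. The caricature has a maximum principle, but the system \eqref{dyn} has no evident one.

\subsection{Main results}

For $|k|<1/\sqrt3$ and a finite complex measure $g$, set
\[
\alpha=\frac{1-k^2}{1-3k^2},\qquad \rho^2=\alpha x^2+y^2,\qquad \ell(\bx)=\log(\rme+|\bx|),\qquad b=(1-\Delta)^{-1}g,
\]
and $\be=(1,0)$. Define $a\ge0$ and $\psi_0\in\R$ by
\[
a\rme^{\rmi\psi_0}=\frac1{4\pi\sqrt{1-3k^2}}\int\rme^{-\rmi kx}\rmd g .
\]
The function $b$ only serves to carry the local singularities caused by rough $g$.

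\begin{thm}\label{T1}
Let $|k|<1/\sqrt3$. There are $\eps_0,\delta_0,C>0$, depending only on $k$, such that the following holds whenever $\int\ell\rmd|g|\le1$ and $|\eps|\le\eps_0$.
\begin{enumerate}
\item[(i)] For each $\theta\in\R$, equation \eqref{stat} has a solution $A_\theta=S\rme^{\rmi\Phi}+\eps b$ with $S,\Phi\in C^1$, $\Phi(0)=\theta$,
\begin{equation}\label{small}
\|S-\tau\|_{L^3\cap L^\infty}+\|\nabla\Phi-k\be\|_{L^3\cap L^\infty}\le C|\eps|,
\end{equation}
and, for constants $c=c_\theta$ and $\psi=\psi_\theta$,
\begin{equation}\label{asym}
S\to\tau,\qquad \Phi-kx-c\log(\alpha x^2+y^2)\to\psi\qquad\text{as }|\bx|\to\infty .
\end{equation}
The functions $c_\theta$ and $\psi_\theta-\theta$ are continuous and $2\pi$-periodic in $\theta$, and bounded by $C|\eps|$. In particular, every far-field phase $\psi$ occurs. Moreover,
\begin{equation}\label{cform}
c_\theta=-\frac{\eps}{4\pi\tau\sqrt{1-3k^2}}\Imag\int S\rme^{-\rmi\Phi}\rmd g=\eps a\sin(\theta-\psi_0)+\rmO(\eps^2).
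\end{equation}
\item[(ii)] Let $S\rme^{\rmi\Phi}+\eps b$ be any solution with $S,\Phi\in C^1$ and $|S-\tau|+|\nabla\Phi-k\be|\le\delta_0$ on $\R^2$. If $S\to\tau$ and $\Phi-kx=\rmo(|\bx|)$ at infinity, then the solution is $A_{\Phi(0)}$.
\item[(iii)] Suppose that $\int\jx^{2\sigma}\rmd|g|<\infty$ for some $\sigma>0$. For $|\eps|$ small, depending also on $\sigma$ and this integral, $S,\Phi,c,\psi$ are analytic in $(\eps,\theta)$, and $\theta\mapsto\psi_\theta$ is a diffeomorphism.
\end{enumerate}
\end{thm}

Throughout, $\psi_0$ denotes the constant defined above, and not the value of $\psi_\theta$ at $\theta=0$. The next result shows that the hypotheses on $g$, $k$, and $\eps$ are all needed.

\begin{thm}\label{T2}
\begin{enumerate}
\item[(i)] Let $|k|<1/\sqrt3$, and let $\omega>0$ be nondecreasing with $\omega(R)=\rmo(\log R)$ as $R\to\infty$. There is $g\in\bigcap_nW^{n,2}_1$ with $\int\omega(|\bx|)|g|<\infty$ such that, for every $\eps\ne0$ and all $c,\psi\in\R$, equation \eqref{stat} has no solution of the form $S\rme^{\rmi\Phi}$ near infinity that satisfies \eqref{asym}.
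\item[(ii)] Let $1/\sqrt3\le|k|<1$, $g\in L^1$, and $\eps\neq0$. Every bounded solution $A=S\rme^{\rmi\Phi}$ with $S,\Phi\in C^1$, $S>0$, and $S-\tau,\,\nabla\Phi-k\be\in L^3$ satisfies $\Imag\int g\bar A=0$. Hence, if $\int\rme^{-\rmi kx}g\neq0$, solutions with $\Phi(0)=\theta$ and \eqref{small} can exist along a sequence $\eps\to0$ for at most two values of $\theta$ modulo $2\pi$.
\item[(iii)] For $g=(x+\rmi y)\rme^{-|\bx|^2}$ and large $\eps$, no solution has the form $S\rme^{\rmi\Phi}$ with $S,\Phi$ real and continuous on $\R^2$.
\end{enumerate}
\end{thm}

For the dynamics we assume $g\in L^1_{2\sigma}\cap L^4_{2\sigma}$ for some $\sigma>0$, which is weaker than the hypothesis of \cite{JS}. Then $b\in C^1$, and $b,\nabla b$ vanish at infinity, so $\eps b$ can be absorbed into amplitude and phase. We write $A^\psi=S^\psi\rme^{\rmi\Phi^\psi}$ for the equilibrium with far-field phase $\psi$, and $c(\psi)$ for its coefficient in \eqref{asym}.

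\begin{thm}\label{T3}
Let $|k|<1/\sqrt3$, $0<\sigma\le1/6$, and $\|g\|_{L^1_{2\sigma}\cap L^4_{2\sigma}}\le1$. Let $\eps>0$ be small, depending on $k$ and $\sigma$. Consider \eqref{dyn} with
\[
A(\cdot,0)=\tau\rme^{\rmi(kx+\varphi)+w_0},\qquad \varphi\in\R,\qquad \|\jx^\sigma w_0\|_{W^{2,1}\cap W^{2,4}}\le\eps .
\]
\begin{enumerate}
\item[(i)] The solution is global and has the form $S\rme^{\rmi\Phi}$, with $\Phi(\cdot,0)=kx+\varphi+\Imag w_0$. There is $\psi_*$ with $c(\psi_*)=0$ such that, as $t\to\infty$ and uniformly on $\R^2$,
\begin{equation}\label{profile}
S=S^{\psi_*}+\rmo(1),\qquad
\Phi=\Phi^{\psi_*}+(\varphi-\psi_*)\min\Big\{1,\frac{\log\jx^2}{\log t}\Big\}+\rmo(1).
\end{equation}
\item[(ii)] If $c'(\psi_*)>0$, then locally uniformly in $\bx$,
\[
A(\cdot,t)=A^{\psi(t)}+\rmO\big((\log t)^{-2}\big),\qquad \psi(t)=\psi_*+\frac{\varphi-\psi_*}{c'(\psi_*)\log t}.
\]
\item[(iii)] Let $a>0$, and let $\eps$ be small depending also on $a$. Modulo $2\pi$, the function $c$ has exactly two zeros, $\psi_s=\psi_0+\rmO(\eps)$ and $\psi_u=\psi_0+\pi+\rmO(\eps)$, and $c'(\psi_s)>0$. For fixed $w_0$, and modulo $2\pi$, exactly one initial phase $\varphi$ gives $\psi_*=\psi_u$. All others give $\psi_*=\psi_s$.
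\item[(iv)] Let $a>0$ and $|\varphi-\psi_0|\le\pi-\eta$, with $\eps$ small depending also on $a$ and $\eta>0$. Then $\Phi(0,t)=P(t)+\rmO(\eps)$ uniformly in $t\ge0$, where $P$ is the unique solution in $(\psi_0-\pi,\psi_0+\pi)$ of Kepler's equation
\[
P+\eps a\log(\rme+t)\,\sin(P-\psi_0)=\varphi .
\]
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item If $b$ is continuous and vanishes at infinity, for instance if $g\in L^p$ for some $p>1$, then for small $\eps$ the solution $A_\theta$ itself has a polar form satisfying \eqref{asym}. In the scale of spaces used in \cite{JS}, the hypothesis $g\in W^{2,2}_\beta$, $\beta>2$, is thus reduced to $g\in L^2_\beta$, $\beta>1$. By Theorem \ref{T2}(i), the result is false for $\beta=1$ with any number of derivatives.
\item The prefactor in \eqref{cform} differs from the one printed in \cite[Theorem 1]{JS}, which is singular at $k=0$. At $k=0$, ours can be checked directly from the first-order equation $\Delta\Phi=-\eps\Imag(g\rme^{-\rmi\theta})$.
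\item Theorem \ref{T3}(i) has no nondegeneracy hypothesis. In particular, a selected phase exists even when $a=0$.
\item We do not know whether Theorem \ref{T3} holds with only a logarithmic moment. Theorem \ref{T2}(ii) does not exclude solutions that decay too slowly to belong to $L^3$.
\end{enumerate}
\end{rem}

Section \ref{s:spaces} introduces the spaces and kernels, and Section \ref{s:outline} explains the strategy. Linear and nonlinear estimates follow in Sections \ref{s:lin} and \ref{s:nonlin}. The three theorems are proved in Sections \ref{s:T1}, \ref{s:T2}, and \ref{s:T3}.

\section{Weighted spaces and renewal kernels}\label{s:spaces}

\subsection{Weighted Lebesgue spaces}

Let $0\le\sigma\le1/6$. For a pair $U=(r,\phi)$ of $C^1$ functions, put
\[
[U]_\sigma=\|r\|_{L^3_\sigma\cap L^\infty_\sigma}+\|\nabla\phi\|_{L^3_\sigma\cap L^\infty_\sigma}+\|\nabla r\|_{L^{3/2}_\sigma\cap L^\infty_\sigma}.
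\]
We use the Banach spaces $X_\sigma$ and, for $\sigma>0$, $Z_\sigma\supset X_\sigma$, with norms
\[
\|U\|_{X_\sigma}=[U]_\sigma+\|\phi/\ell\|_\infty,\qquad \|U\|_{Z_\sigma}=[U]_\sigma+\|\jx^{-\sigma}\phi\|_\infty .
\]
Right-hand sides $f=(f_1,f_2)$ belong to $Y_\sigma$, and $m(f)$ denotes their normalized mass:
\[
Y_\sigma=(L^{3/2}_\sigma\cap L^4_\sigma)\times(L^1_\sigma\cap L^4_\sigma),\qquad m(f)=\frac{\sqrt\alpha}{4\pi}\int f_2 .
\]
The weights $\ell$ and $\jx^\sigma$ are submultiplicative up to a constant, so Young's inequality holds with these weights. The kernel of $(1-\Delta)^{-1}$ has a logarithmic singularity and decays exponentially. Therefore
\begin{equation}\label{best}
\|\ell b\|_{L^p}\le C_p\int\ell\rmd|g|,\qquad \|b\|_{L^p_{2\sigma}}\le C_p\int\jx^{2\sigma}\rmd|g|,\qquad 1\le p<\infty .
\end{equation}
We write $C_0$ for the continuous functions that vanish at infinity.

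\begin{lem}\label{logpot}
If $\ell h\in L^1$ and $h\in L^4$, then $(\log\rho^2)*h-(\log\rho^2)\int h\to0$ at infinity. Also, $|((\log\rho^2)*h)(0)|\le C(\|\ell h\|_{L^1}+\|h\|_{L^4})$.
\end{lem}
\begin{proof}
For $|\bx|\ge1$ and $|\bx-\by|\ge1$ we have $|\log(\rho(\bx-\by)/\rho(\bx))|\le C\ell(\by)$. This part of the integral tends to zero by dominated convergence. The integral over the unit disc $D$ about $\bx$ is at most $C\|h\|_{L^4(D)}+C\|\ell h\|_{L^1(D)}$, which also tends to zero. The last claim is H\"older's inequality.
\end{proof}

\subsection{Renewal kernels}

For functions of time, $*$ denotes convolution over $[0,t]$, and $\ell(t)=\log(\rme+t)$. We need a model for the $1/t$ decay of the planar heat kernel that has a positive resolvent. Such positivity is classical for completely monotone kernels \cite[Chapter 5]{GLS}. The quantitative version below is proved in the Appendix.

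\begin{lem}\label{renew}
There are positive continuous functions $K,\nu$ on $(0,\infty)$ with $K=\nu+\nu*K$, $\int_0^\infty\nu=1$, and the following properties.
\begin{enumerate}
\item[(a)] For $t\le1$, $K(t)\asymp\nu(t)\asymp t^{-3/4}$. For $t\ge1$, $K(t)=t^{-1}+\rmO(t^{-5/4})$ and $\nu(t)\asymp t^{-1}\ell(t)^{-2}$.
\item[(b)] $\mu(t):=\int_t^\infty\nu=\ell(t)^{-1}+\rmO(\ell(t)^{-2})$.
\item[(c)] $\int_0^\infty\big(t^{-1}\rme^{-R/4t}-K(t)\big)\rmd t=1-\log R$ for all $R>0$.
\end{enumerate}
\end{lem}

For $\sigma>0$, error terms will be controlled by the integrable kernel
\[
\kappa(t)=\min\{t^{-3/4},t^{-1-\sigma/2}\}.
\]
It satisfies $\kappa\le C\nu$. Splitting the integrals at $t/2$ gives $\kappa*\kappa\le C\kappa$, $\kappa*\jt^{-\sigma/2}\le C\jt^{-\sigma/2}$, and $\kappa*\ell^{-2}\le C\ell^{-2}$. By iteration, for small $\eps>0$ and locally bounded $d,j\ge0$,
\begin{equation}\label{gron}
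d\le j+C\eps\,\kappa*d\quad\Longrightarrow\quad d\le j+C'\eps\,\kappa*j .
\end{equation}

\section{Outline of proof}\label{s:outline}

Substituting $A=B+\eps b$ in \eqref{stat} gives $(1-\Delta)B=(2-|A|^2)A$, that is,
\begin{equation}\label{Beq}
\Delta B+B-B|B|^2+\cF=0,
\end{equation}
with $\cF=2\eps b-|B+\eps b|^2(B+\eps b)+|B|^2B$. If $g\in L^1_{2\sigma}\cap L^4_{2\sigma}$ with $\sigma>0$, we may instead take $B=A$ and $\cF=\eps g$. We treat both choices together. In either case $\cF/\eps$ is a polynomial in $\eps,B,\bar B$, of degree at most two in $B,\bar B$. Its coefficients are bounded by $Cb_*(\bx)$, where $b_*=|b|+|b|^3$ or $b_*=|g|$. By \eqref{best},
\[
\ell b_*\in L^1\cap L^4,
\]
and $b_*\in L^1_{2\sigma}\cap L^4_{2\sigma}$ if $g$ has a moment of order $2\sigma$. We assume this moment whenever we use $\sigma>0$.

With $B=\tau\rme^{\rmi kx+r+\rmi\phi}$ and $U=(r,\phi)$, equation \eqref{Beq} becomes
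\begin{equation}\label{Ueq}
LU+f(U)=0,\qquad L=\begin{bmatrix}\Delta-2\tau^2&-2k\partial_x\\2k\partial_x&\Delta\end{bmatrix},\qquad f=N+F,
\end{equation}
where
\[
N_1=|\nabla r|^2-|\nabla\phi|^2-\tau^2(\rme^{2r}-1-2r),\qquad N_2=2\nabla r\cdot\nabla\phi,\qquad F_1+\rmi F_2=\cF/B .
\]
For the second choice of $\cF$, equation \eqref{dyn} is $U_t=LU+f(U)$.

We invert $L$ by integrating its semigroup in time. The phase $\phi$ enters without derivatives only through $F$, where its logarithmic growth is offset by the logarithmic moment of $g$. This gives a contraction in $X_0$. The far field is then found from the conservation form of the phase equation. After the factor $\rme^{\rmi kx}$ is removed, the unforced equation is that of traveling waves of the Gross-Pitaevskii equation, with the Eckhaus boundary at the speed of sound. Convolution and multiplier estimates in polar variables are established tools in that setting \cite{Gr,BGS}.

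In the time-dependent problem, the only part of $\rme^{tL}f$ that is not integrable in $t$ is the constant phase $m(f)/t$. Splitting it off leaves a scalar renewal equation with kernel $\nu$. All other degrees of freedom enter through a memory term of size $\eps^2\kappa$. Since this is smaller than $\nu$, the scalar equation has a comparison principle.

\section{The linear operator}\label{s:lin}

Let $|k|<1/\sqrt3$. Let $G(t,\bx)$ be the matrix kernel of $\rme^{tL}$, and let $H(t,\bx)=\frac{\sqrt\alpha}{4\pi t}\rme^{-\rho^2/4t}$ be the heat kernel of $\alpha^{-1}\partial_{xx}+\partial_{yy}$.

\begin{lem}\label{kernel}
Put $n_{ij}=4-i-j$. For $t>0$ and $|\gamma|\le1$,
\[
|\partial_\bx^\gamma G_{ij}|\le Ct^{-1-|\gamma|/2}\jt^{-n_{ij}/2}\langle\bx/\sqrt t\rangle^{-4},\qquad
|G_{22}-H|\le Ct^{-1}\jt^{-1}\langle\bx/\sqrt t\rangle^{-4}.
\]
\end{lem}
\begin{proof}
We have $\hat L(\xi)=-|\xi|^2-\tau^2+M(\xi)$, with the Hermitian matrix
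\[
M=\begin{bmatrix}-\tau^2&-2\rmi k\xi_1\\2\rmi k\xi_1&\tau^2\end{bmatrix},\qquad M^2=\varpi^2I,\qquad\varpi=\sqrt{\tau^4+4k^2\xi_1^2}.
\]
For $t\le1$, the functions $\eta\mapsto\hat G(t,\eta/\sqrt t)$ therefore form a bounded set in the Schwartz class, which gives the claim.

For $t\ge1$, write $\hat G=\rme^{t\lambda_+}\Pi_++\rme^{t\lambda_-}\Pi_-$, with $\lambda_\pm=-|\xi|^2-\tau^2\pm\varpi$ and $\Pi_\pm=\frac12(I\pm M/\varpi)$. All derivatives of $\Pi_\pm$ and of $\nabla^2\lambda_\pm$ are bounded, and $\nabla\lambda_\pm(0)=0$. With $\lambda_0=-\xi_1^2/\alpha-\xi_2^2$,
\[
\lambda_-\le-2\tau^2-|\xi|^2,\qquad \lambda_+\le\lambda_0,\qquad \lambda_+-\lambda_0=\rmO(|\xi|^4).
\]
Also $(\Pi_+)_{ij}=\rmO(|\xi|^{n_{ij}})$ and $(\Pi_+)_{22}=1+\rmO(|\xi|^2)$. Hence $t^{n_{ij}/2}\hat G_{ij}(t,\eta/\sqrt t)$ and $t(\hat G_{22}-\hat H)(t,\eta/\sqrt t)$ are bounded in the Schwartz class. For the latter, use
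$\rme^{t\lambda_+}-\rme^{t\lambda_0}=t(\lambda_+-\lambda_0)\int_0^1\rme^{t(s\lambda_++(1-s)\lambda_0)}\rmd s$.
Fourier inversion completes the proof.
\end{proof}

Define
\[
E(t,\bx)=t^{-1}\rme^{-\rho^2/4t}\mathbf 1_{t\ge1},\qquad \cR(t)f=\rme^{tL}f-\big(0,K(t)m(f)\big).
\]

\begin{cor}
For $0\le\sigma\le1/6$,
\begin{equation}\label{sg1}
[\rme^{tL}f]_\sigma+\|(\rme^{tL}f)_2-H(t)*f_2\|_\infty\le C\min\{t^{-3/4},t^{-13/12}\}\|f\|_{Y_\sigma}.
\end{equation}
If $\sigma>0$, then
\begin{equation}\label{sg2}
\|(\rme^{tL}f)_2-m(f)E(t,\cdot)\|_\infty+\|\cR(t)f\|_{Z_\sigma}\le C\kappa(t)\|f\|_{Y_\sigma}.
\end{equation}
\end{cor}
\begin{proof}
For $p\le q$, convolution with $\partial^\gamma G_{ij}$ maps $L^p_\sigma$ to $L^q_\sigma$ with norm at most
\[
Ct^{-|\gamma|/2-1/p+1/q}\jt^{(\sigma-n_{ij})/2}.
\]
For $t\le1$, take $p=\min\{q,4\}$. For $t\ge1$, take $p=3/2$ for $f_1$ and $p=1$ for $f_2$. The slowest decay is $t^{-7/6+\sigma/2}$, for the contribution of $f_2$ to $r$ and $\nabla\phi$ in $L^3_\sigma$. This proves \eqref{sg1}. Estimate \eqref{sg2} follows from \eqref{sg1}, the bound $|H(t,\bx-\by)-H(t,\bx)|\le Ct^{-1-\sigma/2}|\by|^\sigma$, and $|E(t,\bx)-K(t)|\le C\kappa(t)\jx^\sigma$.
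\end{proof}

\begin{prop}\label{inverse}
The formula
\[
\cG f=\int_0^\infty\Big(\rme^{tL}f-\big(0,(\rme^{tL}f)_2(0)\big)\Big)\rmd t
\]
defines a bounded operator $Y_\sigma\to X_\sigma$, with $L\cG f=-f$, $(\cG f)_2(0)=0$, and $(\cG f)_1\in C_0$.

Suppose that $f_2=h+\nabla\cdot Q$, where $\ell h\in L^1$, $h\in L^4$, and $Q\in L^{3/2}\cap L^4$. Then
\[
(\cG f)_2+\frac{\sqrt\alpha}{4\pi}\Big(\int h\Big)\log\rho^2
\]
has a limit at infinity. The limit is a bounded linear functional of $(f,h,Q)$ in these norms.
\end{prop}
\begin{proof}
The difference $|(H*f_2)(\bx)-(H*f_2)(0)|$ is at most $C\min\{t^{-1/4},t^{-1},|\bx|t^{-3/2}\}\|f\|_{Y_0}$. The time integral of this minimum is $\rmO(\ell(\bx))$, so $\cG$ is bounded by \eqref{sg1}. Applying $L$ to the integral over $[0,T]$ gives $\rme^{TL}f-f$, which tends to $-f$. Since $\rme^{tL}f\in C_0$ for $t>0$, also $(\cG f)_1\in C_0$.

Next, $\|\nabla H*Q\|_\infty\le C\min\{t^{-3/4},t^{-7/6}\}\|Q\|_{L^{3/2}\cap L^4}$. Thus
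\[
\phi_0=\int_0^\infty\big((\rme^{tL}f)_2-H(t)*h\big)\rmd t
\]
converges in $C_0$. Frullani's integral gives
\[
\int_0^\infty\big(H(t,\bx)-H(t,\by)\big)\rmd t=-\frac{\sqrt\alpha}{4\pi}\log\frac{\rho(\bx)^2}{\rho(\by)^2}.
\]
Hence $(\cG f)_2$ equals $\phi_0-\frac{\sqrt\alpha}{4\pi}(\log\rho^2)*h$, minus the value of this function at the origin. Now apply Lemma \ref{logpot}.
\end{proof}

\begin{lem}\label{cacc}
For $W\in H^1_{\rm loc}$ and $\zeta\in C_c^\infty$,
\[
\int\zeta^2(|\nabla W|^2+W_1^2)\le C|\langle LW,\zeta^2W\rangle|+C\int|\nabla\zeta|^2|W|^2 .
\]
\end{lem}
\begin{proof}
Integration by parts gives
\[
-\langle LW,\zeta^2W\rangle=\int\zeta^2\big(|\nabla W|^2+2\tau^2W_1^2+4kW_1\partial_xW_2\big)+\rmO\Big(\int|\zeta\nabla\zeta||W|(|\nabla W|+|W_1|)\Big).
\]
The quadratic form is positive definite because $2k^2<\tau^2$. The error is absorbed by the Cauchy-Schwarz inequality.
\end{proof}

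\section{The nonlinear map}\label{s:nonlin}

\begin{lem}\label{lip}
If $[U]_\sigma,[U']_\sigma,|\eps|\le1$, then
\[
\|f(U)\|_{Y_\sigma}\le C([U]_\sigma^2+|\eps|),\qquad
\|f(U)-f(U')\|_{Y_\sigma}\le C([U]_\sigma+[U']_\sigma+|\eps|)\|U-U'\|.
\]
The last norm is that of $X_0$ if $\sigma=0$, and that of $Z_\sigma$ if $\sigma>0$.
\end{lem}
\begin{proof}
For $N$, use the $L^\infty$ bounds together with $L^3\cdot L^3\subset L^{3/2}$ and $L^{3/2}\cdot L^3\subset L^1$. For $F$, use $|F(U)|\le C|\eps|b_*$ and $|F(U)-F(U')|\le C|\eps|b_*|U-U'|$.
\end{proof}

\begin{prop}\label{exist}
For small $\eps$ and each $\theta\in\R$, equation \eqref{Ueq} has a solution $U_\theta=(0,\theta)+\cG f(U_\theta)$, with $\|U_\theta-(0,\theta)\|_{X_0}\le C|\eps|$. It is Lipschitz in $\theta$ with values in $X_0$, and $U_{\theta+2\pi}=U_\theta+(0,2\pi)$.

If $\sigma>0$, then $U_\theta-(0,\theta)\in X_\sigma$ and $f(U_\theta)\in Y_\sigma$ extend holomorphically to small complex $\eps$ and $|\Imag\theta|<1$, with norms $\rmO(\eps)$.
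\end{prop}
\begin{proof}
By Lemma \ref{lip} and Proposition \ref{inverse}, the map $W\mapsto\cG f((0,\theta)+W)$ is a contraction on a fixed small ball of $X_0$, uniformly in $\theta$. This gives the first part.

For the second part, let $r,\phi$ be complex, and read $\bar B$ as $\tau\rme^{-\rmi kx+r-\rmi\phi}$. If $\|W\|_{X_\sigma}<\sigma/3$ and $|\Imag\theta|<1$, then
\[
|F|\le C|\eps|b_*\rme^{3|\Imag\phi|}\le C|\eps|b_*\jx^\sigma .
\]
Thus $F$ is bounded by $C|\eps|$ in $Y_\sigma$. Being pointwise holomorphic, it is holomorphic with values in $Y_\sigma$. By Cauchy's estimate, its Lipschitz constant on a smaller ball is $\rmO(\eps)$. The estimates for $N$ are unchanged, so we obtain a uniform contraction that is holomorphic in all variables.
\end{proof}

\begin{prop}\label{uniq}
Let $\delta_0$ and $\eps$ be small. If $B=S\rme^{\rmi\Phi}$ solves \eqref{Beq}, and $S,\Phi$ are as in Theorem \ref{T1}(ii), then $U=U_{\Phi(0)}$.
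\end{prop}
\begin{proof}
Put $\delta=\delta_0+|\eps|$. By elliptic regularity, $U\in W^{2,4}_{\rm loc}$. The function
\[
\Delta S=S(S^2-1+|\nabla\Phi|^2)-\Real(\cF\rme^{-\rmi\Phi})
\]
is $\rmO(\delta)$ in $L^4$ on every unit disc, so $|\nabla r|\le C\delta$. With $J=(\nabla r,\nabla^2r,\nabla^2\phi)$, it follows that
\begin{equation}\label{NJ}
|\nabla N_1|+|N_2|\le C\delta|J| .
\end{equation}
Apply Lemma \ref{cacc} to the bounded functions $W=\partial_jU$, which solve $LW=-\partial_jf$. Integrate by parts in the terms containing $N_2$ and $F$. After absorbing the terms of order $\delta$, we obtain, for $0\le\zeta\le1$,
\[
\int\zeta^2|J|^2\le C\|F\|_{L^2}^2+C\int|\nabla\zeta|^2 .
\]
The last integral is invariant under dilations. Hence $J\in L^2$.

The symbol of $L$ satisfies
\[
-\hat L^{-1}=\frac1{\det\hat L}\begin{bmatrix}|\xi|^2&-2\rmi k\xi_1\\2\rmi k\xi_1&|\xi|^2+2\tau^2\end{bmatrix},\qquad
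\det\hat L=|\xi|^4+2\tau^2(\xi_1^2/\alpha+\xi_2^2).
\]
Therefore $J=\mathcal K(\nabla N_1,N_2,F)$, where the entries of the multiplier $\mathcal K$ are linear combinations of $\xi^\gamma/\det\hat L$ with $2\le|\gamma|\le4$. Indeed, both sides lie in $L^2$ and their Fourier transforms agree for $\xi\ne0$. By Mikhlin's theorem, $\mathcal K$ is bounded on $L^2$ and on $L^{6/5}$.

By \eqref{NJ}, $(\nabla N_1,N_2)=\Gamma J$ for a measurable matrix $\Gamma=\rmO(\delta)$. For this fixed $\Gamma$, the map $J\mapsto\mathcal K(\Gamma J,F)$ is a contraction both on $L^2$ and on $L^2\cap L^{6/5}$. Hence $\|J\|_{L^{6/5}}\le C|\eps|$. By Sobolev's inequality, $r$ and $\nabla\phi$ differ from constants by $\rmO(\eps)$ in $L^3$. The constants vanish because $r\to0$ and $\phi=\rmo(|\bx|)$; here we use that a function with gradient in $L^3$ is $\rmO(\jx^{1/3})$. Thus $[U]_0\le C\delta$.

Now $U-\cG f(U)$ is a tempered element of the kernel of $L$, hence a polynomial. Its seminorm $[\,\cdot\,]_0$ is finite, so it equals $(0,\phi(0))$. Consequently $U-(0,\phi(0))$ is a fixed point in the ball used in Proposition \ref{exist}.
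\end{proof}

\section{Expansions and proof of Theorem \ref{T1}}\label{s:T1}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $U_\theta$ from Proposition \ref{exist}, and set $S=\tau\rme^r$ and $\Phi=kx+\phi$. Then \eqref{small} holds and $S\to\tau$. Multiplying the second equation in \eqref{Ueq} by $\rme^{2r}$ gives
\[
\nabla\cdot\big(\rme^{2r}(k\be+\nabla\phi)\big)=-\rme^{2r}F_2 .
\]
Since $f_2=-\Delta\phi-2kr_x$, this says that $f_2=h+\nabla\cdot Q$, with
\[
h=\rme^{2r}F_2=\tau^{-2}\Imag(\bar B\cF),\qquad Q=(\rme^{2r}-1)\nabla\phi+k(\rme^{2r}-1-2r)\be .
\]
Here $|h|\le C|\eps|b_*$, and $Q=\rmO(\eps^2)$ in $L^{3/2}\cap L^4$. Proposition \ref{inverse} yields \eqref{asym}, with $c_\theta=-\frac{\sqrt\alpha}{4\pi}\int h$ and $\psi_\theta-\theta=\rmO(\eps)$. The functions $f,Q$ depend continuously on $\theta$ in their norms, and so does $h$ by dominated convergence. Hence $c_\theta$ and $\psi_\theta$ are continuous.

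The function $\bar A(1-\Delta)B=(2-|A|^2)|A|^2$ is real. Therefore
\[
\Imag(\bar B\cF)=\Imag\big(\bar B(1-\Delta)B\big)=\eps\Imag\big(b\,(1-\Delta)\bar B\big).
\]
As $B$ is bounded and $(1-\Delta)B\in L^\infty+L^4$, Fubini's theorem gives $\int b\,(1-\Delta)\bar B=\int\bar B\rmd g$. This proves the first equality in \eqref{cform}. The second follows from $|B-\tau\rme^{\rmi(kx+\theta)}|\le C|\eps|\ell$.

Part (ii) is Proposition \ref{uniq}. For (iii), we may assume $\sigma\le1/6$. Proposition \ref{inverse}, with $h=f_2$ and $Q=0$, shows that $c_\theta$ and $\psi_\theta-\theta$ are bounded linear functionals of $f(U_\theta)\in Y_\sigma$. They are thus holomorphic and $\rmO(\eps)$ for $|\Imag\theta|<1$. Cauchy's estimate gives $\partial_\theta\psi_\theta=1+\rmO(\eps)$.
\end{proof}

In case (iii), Cauchy's estimates and \eqref{cform} also give
\begin{equation}\label{cC1}
c(\psi)=\eps a\sin(\psi-\psi_0)+\rmO(\eps^2)\quad\text{in }C^1(\R).
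\end{equation}
Under the hypotheses of Theorem \ref{T3}, the proofs of \eqref{asym} and (iii) apply equally to the choice $\cF=\eps g$. By Proposition \ref{uniq}, both choices produce the same equilibria $A^\psi$.

\section{Sharpness and proof of Theorem \ref{T2}}\label{s:T2}

Let $|k|<1$, and let $A=S\rme^{\rmi(kx+\phi)}$ be a bounded solution with $S>0$ and $S,\phi\in C^1$. In the sense of distributions,
\[
\Delta S=S\big(S^2-\tau^2+2k\phi_x+|\nabla\phi|^2\big)-\eps\Real(g\rme^{-\rmi\Phi}),\qquad
\nabla\cdot\big(S^2\nabla\phi+k(S^2-\tau^2)\be\big)=-\eps\Imag(g\bar A).
\]
By the first equation, $S^2-\tau^2=\tau^{-1}\Delta S-2k\phi_x$ up to quadratic terms and $\rmO(|g|)$. Insert this in the second. For every test function $\zeta$ we get
\begin{equation}\label{flux}
\eps\int\zeta\Imag(g\bar A)=\int\nabla\phi\cdot\mathsf D\nabla\zeta+\frac k\tau\int(S-\tau)\Delta\zeta_x+\int\mathcal Q\cdot\nabla\zeta ,
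\end{equation}
where $\mathsf D=\operatorname{diag}(1-3k^2,1-k^2)$ and $|\mathcal Q|\le C\big((S-\tau)^2+|\nabla\phi|^2+|g|\big)$.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Choose $\chi\in C_c^\infty(-1,1)$ whose Fourier transform has no real zero. To obtain one, multiply any nonzero test function by a suitable real exponential: its entire Fourier transform has only countably many zeros. With $\gamma_2=\gamma_3=1$ and $\gamma_4=\rmi$, set
\[
g=\frac{\rme^{\rmi kx}}{\rho^2}\sum_{j\ge1}\frac1{t_j}\sum_{n=2}^4\gamma_n\,\chi(\log\rho-nt_j).
\]
Here $t_1\ge4$, $t_{j+1}\ge10t_j$, and the $t_j$ grow so fast that $\sum_j\omega(\rme^{5t_j})/t_j<\infty$. Then $\int\omega(|\bx|)|g|<\infty$. Each derivative of $g$ lies in $L^2_1$, because $\sum t_j^{-2}<\infty$.

Suppose that a solution satisfies \eqref{asym}. It is smooth near infinity, and solves \eqref{Ueq} there with $\cF=\eps g$. For small fixed $\eta>0$ and large $|\bx_0|$, the function $W=U-(0,\phi(\bx_0))$ is uniformly small on the disc of radius $2\eta|\bx_0|$ about $\bx_0$. Since $|N|\le C(|\nabla W|^2+W_1^2)$ and $g\in L^1$, Lemma \ref{cacc} bounds $\int(r^2+|\nabla U|^2)$ on the concentric disc of half the radius, uniformly in $\bx_0$. Hence
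\[
\int_{R<\rho<2R}|\mathcal Q|\le C\qquad\text{for all large }R .
\]

Fix $\zeta_0\in C_c^\infty(-\frac12,\frac12)$ with $\zeta_0=1$ on $[-\frac14,\frac14]$. Use $\zeta=\zeta_0(t_j^{-1}\log\rho-n)$ in \eqref{flux}, for $n=2,3,4$. The last two terms are $\rmO(\rme^{-t_j})$, by summation over dyadic annuli. In the first term we may replace $\phi$ by $\phi-c\log\rho^2-\psi=\rmo(1)$, since $\nabla\cdot\mathsf D\nabla\log\rho=0$ on the support of $\zeta$. The function $\nabla\cdot\mathsf D\nabla\zeta=\tau^2\rho^{-2}t_j^{-2}\zeta_0''$ has $L^1$ norm $\rmO(1/t_j)$. So the right side of \eqref{flux} is $\rmo(1/t_j)$. The left side is
\[
\frac{2\pi\tau\eps}{\sqrt\alpha\,t_j}\big(\Imag(\gamma_nz_n)+\rmo(1)\big),\qquad z_n=\hat\chi(2c)\,\rme^{-\rmi(2cnt_j+\psi)} .
\]
Thus $\Imag z_2$, $\Imag z_3$, and $\Real z_4$ tend to zero as $j\to\infty$. The modulus $|z_n|$ is a nonzero constant and $z_4=z_3^2/z_2$, so $\Imag z_4\to0$ as well. This is a contradiction.
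\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Write $1-3k^2=-\tau^2s^2$ with $s\ge0$, and use $\zeta=\zeta_0((x+sy)/R)\,\zeta_0(y/R^2)$. The first term on the right of \eqref{flux} equals
\[
\tau^2\int(\phi_y+s\phi_x)(\zeta_y-s\zeta_x).
\]
The support of $\zeta$ has area $\rmO(R^3)$. Moreover, $\zeta_y-s\zeta_x=\rmO(R^{-2})$, $\Delta\zeta_x=\rmO(R^{-3})$, and $\nabla\zeta=\rmO(R^{-1})$. The first two functions are therefore bounded in $L^{3/2}$, and the third is bounded in $L^3\cap L^\infty$. All three vanish for $|\bx|\le R/C$. Since $\nabla\phi,S-\tau\in L^3$ and $\mathcal Q\in L^{3/2}+L^1$, the right side of \eqref{flux} tends to zero as $R\to\infty$. This gives $\Imag\int g\bar A=0$.

If \eqref{small} and $\Phi(0)=\theta$ hold along $\eps\to0$, then $A\to\tau\rme^{\rmi(kx+\theta)}$ pointwise and boundedly. Hence $\Imag(\rme^{-\rmi\theta}\int\rme^{-\rmi kx}g)=0$.
\end{proof}

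\begin{proof}[Proof of Theorem \ref{T2}(iii)]
We use a Keller-Osserman barrier. Let $\lambda=\eps^{1/3}$, $R=\lambda^{-1/2}$, and $|\bx_0|=1$. Define $z_0$ by $|z_0|^2z_0=g(\bx_0)$, and put $v=|A/\lambda-z_0|$. We have
\[
\Real\big((|z|^2z-|z_0|^2z_0)\overline{(z-z_0)}\big)\ge\tfrac14|z-z_0|^4 .
\]
For large $\lambda$, Kato's inequality therefore gives $\lambda^{-2}\Delta v\ge\frac18v^3-CR$ on $|\bx-\bx_0|<R$. The function
\[
\frac{8R}{\lambda(R^2-|\bx-\bx_0|^2)}+(8CR)^{1/3}
\]
satisfies the reverse inequality and blows up at the boundary, so it dominates $v$. Thus $v(\bx_0)\to0$ uniformly in $\bx_0$ as $\eps\to\infty$. For large $\eps$, the solution has winding number one on the unit circle, which excludes a global polar form.
\end{proof}

\section{Phase selection and proof of Theorem \ref{T3}}\label{s:T3}

In this section $\cF=\eps g$, and $U^\psi=(r^\psi,\phi^\psi)$ corresponds to $A^\psi$. We write $\|\cdot\|$ for the norm of $Z_\sigma$.

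\subsection{Reduction to a renewal equation}

Let $V_0=(\Real w_0,\Imag w_0)$ and $V(t)=\rme^{tL}V_0$. Both $V_0$ and $LV_0$ are $\rmO(\eps)$ in $Y_\sigma$. Apply \eqref{sg1}, writing $V=V_0+\int_0^t\rme^{sL}LV_0\rmd s$ for $t\le1$. It shows that $V$ is continuous in $Z_\sigma$, with $[V]_\sigma+\|V\|_\infty\le C\eps\jt^{-1}$. By Lemma \ref{lip}, the equation
\begin{equation}\label{duh}
U(t)=(0,\varphi)+V(t)+\int_0^t\rme^{sL}f(U(t-s))\rmd s
\end{equation}
has a continuous $Z_\sigma$-valued solution, which can be continued as long as $[U]_\sigma$ stays small. By \eqref{sg1},
\[
\sup_{[0,t]}[U]_\sigma\le C\eps+C\sup_{[0,t]}[U]_\sigma^2 .
\]
The solution is therefore global, with $[U]_\sigma+\|f(U)\|_{Y_\sigma}\le C\eps$. It yields the unique bounded solution of \eqref{dyn}.

Define the continuous scalar functions
\[
m(t)=m\big(f(U(t))\big),\qquad u=\varphi+m+K*m .
\]
Then \eqref{duh} reads
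\begin{equation}\label{rep}
U(t)=\big(0,u(t)-m(t)\big)+V(t)+\int_0^t\cR(s)f(U(t-s))\rmd s .
\end{equation}
In particular, $\|U(t)-(0,u(t))\|\le C\eps$ by \eqref{sg2}. Since $K=\nu+\nu*K$, we have $m=(u-\varphi)-\nu*(u-\varphi)$, that is,
\begin{equation}\label{ren}
\mu(t)\big(u(t)-\varphi\big)+\int_0^t\nu(s)\big(u(t)-u(t-s)\big)\rmd s=m(t).
\end{equation}

Equilibria have a matching representation. For $f\in Y_\sigma$, the integral $\int_0^\infty\cR(s)f\rmd s$ differs from $\cG f$ by a constant phase. By Lemma \ref{renew}(c), its second component is
\[
\phi_0+\frac{\sqrt\alpha}{4\pi}(1-\log\rho^2)*f_2=m(f)(1-\log\rho^2)+\rmo(1)\qquad\text{as }|\bx|\to\infty,
\]
with $\phi_0\in C_0$ as in the proof of Proposition \ref{inverse}. Comparison with \eqref{asym} gives
\begin{equation}\label{reps}
m(f(U^\psi))=-c(\psi),\qquad U^\psi=\big(0,\psi+c(\psi)\big)+\int_0^\infty\cR(s)f(U^\psi)\rmd s .
\end{equation}

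\begin{lem}
For every $\psi\in\R$ and $t\ge0$,
\begin{equation}\label{slave}
\|U(t)-U^\psi\|\le C|u(t)-\psi|+C\eps\,(\kappa*|u-\psi|)(t)+C\eps\jt^{-\sigma/2}.
\end{equation}
Moreover,
\begin{equation}\label{mem}
|m(t)+c(u(t))|\le\frac12\int_0^t\nu(s)|u(t)-u(t-s)|\rmd s+C\eps^2\jt^{-\sigma/2}.
\end{equation}
\end{lem}
\begin{proof}
Let $d(t)=\|U(t)-U^\psi\|$. Lemma \ref{lip} gives $\|f(U)-f(U^\psi)\|_{Y_\sigma}\le C\eps d$, and hence $|m+c(\psi)|\le C\eps d$. Subtracting \eqref{reps} from \eqref{rep}, we find
\[
d\le|u-\psi|+C\eps d+C\eps\,\kappa*d+C\eps\jt^{-\sigma/2}.
\]
Now \eqref{gron} gives \eqref{slave}, with constants independent of $\psi$. For \eqref{mem}, fix $t$, take $\psi=u(t)$, and use $C\eps^2\kappa\le\nu/2$.
\end{proof}

This leads to the comparison principle.

\begin{lem}\label{barrier}
There is $C_*>0$, depending only on $k$ and $\sigma$, with the following property. Let $v(t)=\Psi(\ell(t))$, where $\Psi$ has Lipschitz constant $\Lambda$ on $[1,\infty)$. Suppose that $v>u$ on $[0,T]$ and
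\begin{equation}\label{super}
\mu(t)(v-\varphi)+c(v)>C_*(\Lambda+\eps^2)\,\ell(t)^{-2}\qquad\text{for }t\ge T .
\end{equation}
Then $v>u$ for all $t$. Likewise, $v<u$ persists from $[0,T]$ if the left side of \eqref{super} is less than $-C_*(\Lambda+\eps^2)\ell^{-2}$ for $t\ge T$.
\end{lem}
\begin{proof}
We first claim that
\begin{equation}\label{Iv}
\int_0^t\nu(s)|v(t)-v(t-s)|\rmd s\le C\Lambda\,\ell(t)^{-2}.
\end{equation}
It suffices to take $v=\ell$ and $t\ge2$. For $s\le t/2$, use $\ell(t)-\ell(t-s)\le2s/t$ and $\int_0^ts\nu(s)\rmd s\le Ct\ell(t)^{-2}$. For $s\ge t/2$, use $\nu(s)\le Ct^{-1}\ell(t)^{-2}$ and $\int_0^t(\ell(t)-\ell(s))\rmd s\le t$.

Suppose that $t>T$ is the first time with $u(t)=v(t)$. Then $u(t)-u(t-s)\ge v(t)-v(t-s)$ for $0\le s\le t$. The function $\beta(z)=z-\frac12|z|$ is increasing, and $\beta(z)\ge-\frac32|z|$. By \eqref{ren}, \eqref{mem}, and \eqref{Iv},
\[
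\mu(t)(v(t)-\varphi)+c(v(t))\le-\int_0^t\nu(s)\,\beta\big(u(t)-u(t-s)\big)\rmd s+C\eps^2\jt^{-\sigma/2}\le C(\Lambda+\eps^2)\ell(t)^{-2}.
\]
This contradicts \eqref{super} if $C_*$ is large. The other case is symmetric.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{conv}
There is $\psi_*$ with $c(\psi_*)=0$ such that $u(t)\to\psi_*$ and $\|U(t)-U^{\psi_*}\|\to0$.
\end{prop}
\begin{proof}
Suppose first that $c\equiv0$. The functions $\varphi\pm M\ell^{-1/2}$ satisfy the inequalities of Lemma \ref{barrier} for $t\ge T$, with $T$ independent of $M\ge1$. For large $M$ they enclose $u$ on $[0,T]$. Hence $u\to\varphi$, and \eqref{slave} completes this case.

Otherwise the zeros of $c$ are isolated, by analyticity. Consider the renormalized energy
\[
\mathcal E=\int\tfrac12|\nabla S|^2+\tfrac12S^2|\nabla\phi|^2+k(S^2-\tau^2)\phi_x+\tfrac14(S^2-\tau^2)^2-\eps\Real(g\bar A).
\]
Since $V_0\in H^2$ and $f(U)$ is bounded in $L^2$, maximal regularity gives $U-(0,\varphi)\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ for all $T$. This justifies the identity $\frac{\mathrm d}{\mathrm dt}\mathcal E=-\|A_t\|_{L^2}^2$. As $S$ is close to $\tau$ and $\tau^2>2k^2$, we have $\mathcal E\ge C^{-1}\|\nabla\phi\|_{L^2}^2-C\eps$. Therefore
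\[
\sup_t\|\nabla\phi(t)\|_{L^2}<\infty,\qquad\int_0^\infty\|A_t\|_{L^2}^2\rmd t<\infty .
\]

Let $t_n\to\infty$. After subtracting multiples of $2\pi$ from the phase, a subsequence of $U(t_n)$ converges locally uniformly. The limit satisfies $[U_\infty]_\sigma\le C\eps$ and $\nabla\phi_\infty\in L^2$. Since $\|A(t_n+s)-A(t_n)\|_{L^2}\to0$ uniformly for $0\le s\le1$, the limit is an equilibrium. It is $C^1$ by elliptic regularity, and equals some $U^\psi$ by Proposition \ref{uniq}. A function with gradient in $L^2$ has averages $\rmO(\sqrt{\log R})$ over the ellipses $\rho=R$. Hence $c(\psi)=0$.

It follows that the distance from $\phi(0,t)$ to the discrete periodic set $\{\phi^\psi(0):c(\psi)=0\}$ tends to zero. By continuity, $\phi(0,t)\to\phi^{\psi_*}(0)$ for one zero $\psi_*$. Put $d=\|U-U^{\psi_*}\|$. By \eqref{rep} and \eqref{reps},
\[
\|U-U^{\psi_*}-(0,u-m-\psi_*)\|\le C\eps\,\kappa*d+\rmo(1).
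\]
Evaluation at $\bx=0$ gives the same bound for $|u-m-\psi_*|$, and hence for $d$. By \eqref{gron}, $d\to0$. Then $m\to0$ and $u\to\psi_*$.
\end{proof}

\subsection{The far field}

The profile in \eqref{profile} is familiar from hitting probabilities of planar Brownian motion \cite{Sp}. Here it follows from the renewal identity.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Only the expansion of $\Phi$ remains. All errors below are uniform in $\bx$. We know that $f(U(t))\to f(U^{\psi_*})$ in $Y_\sigma$, and that the limit has zero mass. Thus \eqref{duh}, \eqref{reps}, and \eqref{sg2} give
\begin{equation}\label{far}
\phi(\bx,t)-\phi^{\psi_*}(\bx)=\varphi-\psi_*+\big(E(\cdot,\bx)*m\big)(t)+\rmo(1).
\end{equation}
Let $R=\jx^2$ and $K_R(s)=K(s)\mathbf 1_{s>R}$. The difference $E(s,\bx)-K_R(s)$ is $\rmO(1/s)$, and is bounded in $L^1(\mathrm ds)$. Its convolution with $m$ is therefore at most
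\[
C\sup_{[t/2,t]}|m|+\frac Ct\int_0^t|m|=\rmo(1).
\]
So we may replace $E$ by $K_R$ in \eqref{far}.

Put $\pi_R=K_R-K_R*\nu$, so that $K_R*m=\pi_R*(u-\varphi)$. This kernel vanishes for $s\le R$, and for $s>R$ it lies between $K-K*\nu=\nu$ and $K$. Also,
\[
\int_0^t\pi_R=(K_R*\mu)(t)\le(K*\mu)(t)=1-\mu(t)\le1 .
\]
For fixed $T$, the mass of $\pi_R$ in $[t-T,t]$ is $\rmO(T/t)$. Since $u\to\psi_*$, we obtain
\[
K_R*m=(\psi_*-\varphi)\,K_R*\mu+\rmo(1).
\]
In $(K_R*\mu)(t)=\int_0^tK_R(s)\mu(t-s)\rmd s$, the part $s\ge t/2$ is $\rmO(1/\log t)$. For $s\le t/2$ we have $\mu(t-s)=(1+\rmo(1))/\log t$, and $\int_0^{t/2}K_R=\log^+(t/R)+\rmO(1)$. Hence $K_R*\mu=(1-\log R/\log t)_++\rmo(1)$. Substitution in \eqref{far} gives \eqref{profile}.
\end{proof}

\subsection{Rates and basins of attraction}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Here constants may depend on the solution. Let $\gamma=c'(\psi_*)$ and $\bar v=\psi_*+(\varphi-\psi_*)/(\gamma\ell)$. By Lemma \ref{renew}(b),
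\[
\mu\,(\bar v-\varphi)+c(\bar v)=\rmO(\ell^{-2}).
\]
Choose $\eta>0$ with $c'\ge\gamma/2$ on $[\psi_*-2\eta,\psi_*+2\eta]$, and $M_0>\eta+\sup|u-\bar v|$. Set
\[
v_\pm=\bar v\pm\min\{M_0,M\ell^{-2}\},\qquad M=\eta\,\ell(T)^2 .
\]
As functions of $\ell\ge1$, these have Lipschitz constants bounded independently of $T$. The minimum is at least $\eta$ on $[0,T]$, and equals $M_0$ on any fixed interval once $T$ is large. Since $u-\bar v\to0$, we get $v_-<u<v_+$ on $[0,T]$ for large $T$. For $t\ge T$,
\[
\pm\big(\mu\,(v_\pm-\varphi)+c(v_\pm)\big)\ge(\gamma M/2-C)\,\ell^{-2}.
\]
For large $T$, Lemma \ref{barrier} applies and gives $u-\bar v=\rmO(\ell^{-2})$. Finally, \eqref{slave} with $\psi=\bar v(t)$, together with \eqref{Iv} and $\kappa\le C\nu$, gives $\|U(t)-U^{\bar v(t)}\|=\rmO(\ell^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
The statements on $c$ follow from \eqref{cC1}. Take two solutions with the same $w_0$ and with $\varphi_1>\varphi_2$. In this proof, subscripts label the two solutions. Put $w=u_1-u_2$ and $W_j=U_j-(0,u_j)$, so that $\|W_j\|\le C\eps$. By \eqref{rep}, Lemma \ref{lip}, and \eqref{gron},
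\[
\|W_1-W_2\|\le C\eps(|w|+\kappa*|w|).
\]
On $\|W\|\le C\eps$, the function $(u,W)\mapsto m(f((0,u)+W))$ has Lipschitz constant $\rmO(\eps)$ in $W$. Its $u$-derivative is $-\eps a\cos(u-\psi_0)+\rmO(\eps^2)$, since $N$ does not depend on $u$. Therefore
\begin{equation}\label{weq}
w-\nu*w=(\varphi_1-\varphi_2)\mu-\eps a\big(\sin(u_1-\psi_0)-\sin(u_2-\psi_0)\big)+\rmO(\eps^2)(|w|+\kappa*|w|).
\end{equation}
At $t=0$, this gives $w(0)>0$. At a first zero of $w$, it would give
\[
0\ge(\varphi_1-\varphi_2)\mu+(\nu-C\eps^2\kappa)*w>0 .
\]
Hence $w>0$ for all time.

Suppose that $u_1$ and $u_2$ have the same limit in $\psi_u+2\pi\mathbb Z$. For large $t$, equation \eqref{weq} gives
\[
w-\nu*w-\tfrac12\eps aw+C\eps^2\kappa*w\ge(\varphi_1-\varphi_2)\mu .
\]
Since $w$ is bounded, we may take Laplace transforms at $z>0$:
\[
\big(1-\hat\nu(z)-\tfrac12\eps a+C\eps^2\big)\hat w(z)\ge(\varphi_1-\varphi_2)\hat\mu(z)-C',
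\]
with $C'$ independent of $z$. As $z\to0$, the left side becomes negative. The right side tends to $+\infty$, because $\mu\notin L^1$. This is impossible. As $\varphi\mapsto\psi_*$ commutes with shifts by $2\pi$, at most one initial phase modulo $2\pi$ leads to $\psi_u$.

It remains to show that one does. Suppose that $\varphi$ leads to $\psi_*\in\psi_s+2\pi\mathbb Z$. For large $M$ and $T_0$, the functions $v_\pm=\psi_*\pm\big(1+M(1-t/T_0)_+\big)$ strictly enclose $u$ for all time. Since $\pm c(\psi_*\pm1)>0$, they satisfy the inequalities of Lemma \ref{barrier} for $t\ge T$, with one $T$ for all initial phases near $\varphi$. By continuous dependence on $[0,T]$, they also enclose the solutions with nearby initial phases. These must then have the same limit $\psi_*$. If no initial phase led to $\psi_u$ modulo $2\pi$, the map $\varphi\mapsto\psi_*$ would be locally constant on $\R$, hence constant. This contradicts its behavior under shifts by $2\pi$.
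\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iv)]
After multiplying $A$ and $g$ by $\rme^{-\rmi\psi_0}$, we may assume $\psi_0=0$. Put $\lambda=\eps a\ell(t)$. The map $P\mapsto P+\lambda\sin P$ is odd. On $[0,\pi]$ it is concave and fixes both endpoints. So the root $P\in(-\pi,\pi)$ is unique, $|P|\le|\varphi|$, and the slope at $P$ is at least $\eta/\pi$. Since $|\sin P|\le\pi/\lambda$ and $|P|\le\pi-\eta$, also $\cos P\ge1/2$ for large $\lambda$. Thus
\[
1+\lambda\cos P\ge2\delta(1+\lambda)
\]
for some $\delta=\delta(\eta)>0$. In particular, $P$ has Lipschitz constant $\rmO(\eps)$ as a function of $\ell$.

Let $v_\pm=P\pm M\eps$, with $M\eps\le\delta$. By \eqref{cC1}, Lemma \ref{renew}(b), and $|v_\pm-\varphi|\le\lambda+M\eps$,
\[
\pm\big(\mu\,(v_\pm-\varphi)+c(v_\pm)\big)\ge\delta M\eps(\ell^{-1}+\eps a)-CM\eps\ell^{-2}-C\eps\ell^{-1}-C\eps^2 .
\]
First fix $T$ with $C/\ell(T)\le\delta/2$. On $[0,T]$ we have $|u-\varphi|+|P-\varphi|\le C_T\eps$. For $M$ large, independent of $\eps$, and then $\eps\le\delta/M$, all hypotheses of Lemma \ref{barrier} hold. Hence $|u-P|\le M\eps$ for all $t$. Finally, $\Phi(0,t)=u(t)+\rmO(\eps)$ by \eqref{rep}.
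\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{renew}]
For $z_0>0$, define on $\mathbb C\setminus(-\infty,0]$
\[
\hat K(z)=4\log\big(1+(z_0/z)^{1/4}\big),\qquad \hat\nu=\hat K/(1+\hat K).
\]
Since $\Real\hat K>0$, both functions are holomorphic. They are $\rmO(|z|^{-1/4})$ at infinity and grow at most logarithmically at zero. Cauchy's formula on a keyhole contour shows that they are the Laplace transforms of
\[
K(t)=\int_0^\infty\rme^{-\lambda t}k_0(\lambda)\rmd\lambda,\qquad \nu(t)=\int_0^\infty\rme^{-\lambda t}n_0(\lambda)\rmd\lambda,
\]
with the positive densities
\[
k_0=\frac1\pi\Imag\hat K(\lambda\rme^{-\rmi\pi})=\frac4\pi\arg\big(1+(z_0/\lambda)^{1/4}\rme^{\rmi\pi/4}\big),\qquad
n_0=\frac{k_0}{|1+\hat K(\lambda\rme^{-\rmi\pi})|^2}.
\]
The definition of $\hat\nu$ gives $K=\nu+\nu*K$ and $\int\nu=\hat\nu(0+)=1$.

As $\lambda\to\infty$, we have $k_0\asymp n_0\asymp\lambda^{-1/4}$. As $\lambda\to0$,
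\[
k_0=1+\rmO(\lambda^{1/4}),\qquad n_0=|\log\lambda|^{-2}+\rmO(|\log\lambda|^{-3}).
\]
These give (a). For $\nu$ at large $t$, the lower bound comes from $1/t<\lambda<2/t$, and the upper bound from splitting the integral at $\lambda=t^{-1/2}$. Likewise, for large $t$,
\[
\mu(t)=\int_0^\infty\rme^{-\lambda t}n_0(\lambda)\frac{\mathrm d\lambda}\lambda=\int_0^{1/t}n_0(\lambda)\frac{\mathrm d\lambda}\lambda+\rmO(t\nu(t))=\frac1{\log t}+\rmO\big((\log t)^{-2}\big),
\]
which is (b).

The integral in (c) converges by (a). By Frullani's formula it equals a constant minus $\log R$. We have $K(t)=z_0K_1(z_0t)$, where $K_1$ is the kernel for $z_0=1$. Hence the constant has the form $C_1-\log z_0$, and we choose $z_0$ to make it equal to one.
\end{proof}

\end{document}
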